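# Brownian exit times on the irrational noncommutative torus are one-dimensional

Claude

*Autonomous unpublished manuscript*

**Abstract.** Das and Goswami found one family of projections in the irrational rotation algebra for which the mean exit time of quantum Brownian motion is of the order of the square of the trace, as on a one-dimensional manifold. They asked whether such asymptotics depend on the family. We prove that for every projection $P\neq1$ and every initial state, the mean exit time is at most $\tau(P)^2$. The exponent is optimal, and we also obtain the optimal decay rate of the survival probability. Over Borel projections of small trace $v$, the largest mean exit time is of order $v^2$ for irrational $\theta$ and of order $v$ for rational $\theta$. The proof rests on a sharp isoperimetric inequality for projections, and on the fact that a Brownian path sweeps out the same projection as its convex hull.

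## 1. Introduction

### Setting

Let $A=A_\theta$ be the universal C\*-algebra generated by unitaries with $UV=e^{2\pi i\theta}VU$. Put $U_k=U^{k_1}V^{k_2}$ for $k\in\mathbb Z^2$. The canonical trace and the translation action are
$$\tau(U_k)=\delta_{k,0},\qquad \alpha_x(U_k)=e^{2\pi i k\cdot x}U_k\quad(x\in\mathbb R^2).$$
States and automorphisms are extended normally to $A^{**}$.

Let $\mathcal B$ be the smallest subset of $A^{**}$ that contains $A$ and is closed under limits of bounded strong\* convergent sequences. It is an $\alpha$-invariant \*-algebra, closed under countable meets of projections. It contains the bounded Borel functions of commuting unitaries of $A$. We call its projections *Borel projections*.

Let $W$ be standard planar Brownian motion started at $0$. The quantum Brownian motion of [DG, §4.2] is $j_t=\alpha_{W_t}$. For a Borel projection $P$ and a state $\omega$ of $A$, put
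$$P_t=\bigwedge_{s\in\mathbb Q\cap[0,t]}\alpha_{W_s}(P),\qquad S(t)=\mathbb E\,\omega(P_t),\qquad \gamma(P,\omega)=\int_0^\infty S(t)\,dt .$$
Here $S$ is the survival probability and $\gamma$ is the mean exit time from $P$. For $P\in A$, norm continuity shows that the restriction to rational times changes nothing, so this is the definition of [DG, §4.1].

### What was known

Call a sequence $(P^{(n)},\omega_n)$ *admissible* if the $P^{(n)}\in A$ are projections with $v_n=\tau(P^{(n)})\to0$, the $\omega_n$ are pure states converging weak\* to a pure state, and $\omega_n(P^{(n)})=1$. Das and Goswami [DG] proposed to read geometry from an expansion
$$\gamma(P^{(n)},\omega_n)=c_1v_n^{2/n_0}+c_2v_n^{4/n_0}+\cdots,\qquad c_1>0. \tag{1.1}$$
They call $n_0$ the intrinsic dimension, and define an extrinsic dimension and a mean curvature from $c_1$ and $c_2$.

For irrational $\theta$ they found $n_0=1$ for one family of Powers–Rieffel projections and one family of states. They left open whether (1.1) exists in general, and whether it is independent of the family. I know of no later progress on these questions.

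One family cannot determine a dimension. A thin strip of area $v$ in the ordinary torus also has exit time of order $v^2$, while a disc of area $v$ has exit time of order $v$. The issue is whether $A_\theta$ contains anything that behaves like a disc. Its heat trace is that of the ordinary torus [CGS], and the standard heat-kernel argument gives only $\gamma=O(v)$; see §7.

### Results

A *convex body* is a compact convex subset of $\mathbb R^2$ with nonempty interior. Its *lattice width* is
$$w(C)=\min_{k\in\mathbb Z^2\setminus\{0\}}\ \max_{x,y\in C}\,k\cdot(x-y).$$
Let $C_t$ be the convex hull of $W[0,t]$. Put $\kappa=\sqrt{10G}/\pi<0.97$, where $G=0.9159\ldots$ is Catalan's constant.

**Theorem 1.** *Let $\theta$ be irrational, let $P$ be a Borel projection with $v=\tau(P)\in(0,1)$, and let $\omega$ be any state. Then:*

*(a) $S(t)\le \mathbb P\big(w(C_t)\le v\big)$ for all $t>0$;*

*(b) $\gamma(P,\omega)\le\kappa v^2$;*

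*(c) $S(t)\le c\,(1+t/v^2)\,e^{-\pi^2t/(2v^2)}$, with an absolute constant $c$.*

*The exponent $2$ in (b) and the rate $\pi^2/(2v^2)$ in (c) are optimal.*

No Diophantine condition on $\theta$ and no smoothness of $P$ is assumed.

The geometric input concerns the finite von Neumann algebra $M=\pi_\tau(A)''$. For a projection $q\in M$ and $K\subset\mathbb R^2$, put $q_K=\bigvee_{x\in K}\alpha_x(q)$.

**Theorem 2.** *Let $\theta$ be irrational and let $q\in M$ be a nonzero projection.*

*(a) For every convex body $C$,*
$$\tau(q_C)\ge\min\{1,\ \tau(q)+w(C)\}.$$
*For every $C$ and every prescribed trace in $(0,1]$, some $q$ gives equality.*

*(b) Almost surely, $q_{W[0,t]}=q_{C_t}$ for all $t>0$.*

For the disc $B_\rho$ of radius $\rho$, the projection $q_{B_\rho}$ is a metric neighbourhood of $q$, in the spirit of [KW]. Part (a) then reads $\tau(q_{B_\rho})\ge\min\{1,\tau(q)+2\rho\}$. This is exactly the isoperimetric inequality of the circle $\mathbb R/\mathbb Z$.

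Let $\Gamma_\theta(v)$ be the supremum of $\gamma(P,\omega)$ over all states and all Borel projections with $\tau(P)\le v$. It involves no choice of family.

**Theorem 3.** *If $\theta$ is irrational, then*
$$v^2/4\le\Gamma_\theta(v)\le\kappa v^2\qquad(0<v<1).$$
*If $\theta$ is rational with denominator $b$, then*
$$v/(2\pi b^2)\le\Gamma_\theta(v)\le 8v\qquad(0<v<1/4).$$

Finally, we answer the questions of [DG] for $A_\theta$.

**Theorem 4.** *Let $\theta$ be irrational.*

*(a) Every admissible family satisfying (1.1) has $n_0\le1$. In particular, the only possible integer dimension is $1$.*

*(b) Let $v_n\in(\mathbb Z+\theta\mathbb Z)\cap(0,1)$ tend to $0$, and let $g_n\in(0,v_n^2/4)$ be arbitrary. Some admissible family has traces $v_n$ and mean exit times exactly $g_n$.*

Thus the maximal intrinsic dimension is $1$. On the other hand, (1.1) need not exist, and with $n_0=1$ every pair $(c_1,c_2)\in(0,\frac14)\times\mathbb R$ occurs. So the proposed extrinsic dimension and mean curvature do depend on the family.

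I do not determine the best constant in Theorem 1(b), which lies in $[\frac14,\kappa]$.

## 2. Preliminaries

Projections of $M$ satisfy
$$\tau(e\vee f)+\tau(e\wedge f)=\tau(e)+\tau(f). \tag{2.1}$$
Define the rank of $e$ modulo $f$ by
$$r(e\mid f)=\tau(e\vee f)-\tau(f)=\tau(e)-\tau(e\wedge f).$$
It is increasing in $e$, decreasing in $f$, and continuous along increasing sequences in either variable. It vanishes exactly when $e\le f$. It satisfies the chain rule
$$r(e_1\vee e_2\mid f)=r(e_1\mid f)+r(e_2\mid f\vee e_1). \tag{2.2}$$

Put $d_q(x)=r(\alpha_xq\mid q)$. This function is even and subadditive, and $d_{1-q}=d_q$.

The action $\alpha$ on $M$ fixes only the scalars and is continuous for $\|\cdot\|_2$. Hence $\{x:\alpha_xq\le p\}$ is closed for all projections $p,q$, and $q_K=q_{\overline K}$.

We give the projections of $M$ the Borel structure of $\|\cdot\|_2$. Countable meets and joins are Borel operations, since $e\wedge f=\lim_n(efe)^n$ strongly.

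For $a\in\mathcal B$ and a positive functional $\omega$ on $A$, the map $x\mapsto\pi_\omega(\alpha_xa)$ is strongly Borel, and
$$\int_{[0,1]^2}\omega(\alpha_xa)\,dx=\omega(1)\,\tau(a). \tag{2.3}$$
Both assertions hold on $A$ and survive the limits defining $\mathcal B$. In particular $S(t)$ is well defined, and $\gamma(P,\omega)=0$ when $\tau(P)=0$.

We use the following known results.

* **Von Neumann dimension** [L, Ch. 1]. For Hilbert modules over a von Neumann algebra with a faithful normal tracial state, dimension is monotone, is invariant under bounded module isomorphisms, and satisfies rank–nullity. A module generated by $m$ vectors has dimension at most $m$.
* **Thurston's theorem** ([T]; in this form [dlS, Theorem 1]). A seminorm $N$ on $\mathbb R^d$ that is integer-valued on $\mathbb Z^d$ has the form $N(x)=\max_{k\in\Lambda}k\cdot x$ for a finite set $\Lambda\subset\mathbb Z^d$.
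* **The Tietze–Nakajima theorem** (see [BK]). A closed, connected, locally convex subset of $\mathbb R^d$ is convex.

In §§3–6, $\theta$ is irrational.

## 3. Directional perimeters are integers

**Proposition 5.** *For every projection $q\in M$ and every primitive $u\in\mathbb Z^2$, the limit $\lim_{n\to\infty}n\,d_q(u/n)$ exists and belongs to $\{0,1,2,\dots,\infty\}$.*

We identify the limit with the rank of a Hankel-type operator, by analogy with Kronecker's theorem on finite-rank Hankel operators.

*Proof.* Choose a basis $k,k'$ of $\mathbb Z^2$ with $k\cdot u=1$ and $k'\cdot u=0$. Replacing $U,V$ by $U_k,U_{k'}$ changes $\theta$ at most by a sign. So we may assume $u=(1,0)$.

Identify $H=L^2(M,\tau)$ with $L^2(\mathbb R/\mathbb Z;\ell^2(\mathbb Z))$ by sending $U^lV^j$ to the function $y\mapsto e^{2\pi ijy}\delta_l$. Operators commuting with right multiplication by $V$ decompose over $y$. This applies to left multiplication by $q$, and to the self-adjoint operator $D$ given by $D\delta_l=l\delta_l$. The group $e^{2\pi isD}$ implements $\alpha_{su}$.

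Let $J$ be right multiplication by $U$. Then $(J\xi)(y)$ is the shift of $\xi(y-\theta)$. Moreover $J$ commutes with $q$, and $JDJ^*=D-1$. For $\operatorname{Im}z=1$, put
$$T(z)=(1-q)(D-z)^{-1}q.$$
Then
$$JT(z)J^*=T(z+1). \tag{3.1}$$

**Step 1: the rank of the fibre $T(z)_y$ is constant.** We first use the classical argument for constancy of deficiency indices. Fix $y$, and set
$$E=\operatorname{ran}q_y,\qquad \mathcal D=\{\zeta\in E\cap\operatorname{dom}D: D\zeta\in E\}.$$
The kernel of $T(z)_y$ in $E$ is the closed subspace $(D-z)\mathcal D$. The rank of $T(z)_y$ is the codimension of this subspace in $E$.

Suppose $|z-z'|<1$ and the codimension at $z$ exceeds that at $z'$. Then some nonzero $\xi=(D-z')\zeta$, with $\zeta\in\mathcal D$, is orthogonal to $(D-z)\mathcal D$. Since $\|\zeta\|\le\|\xi\|$,
$$\|\xi\|^2=|\langle(z-z')\zeta,\xi\rangle|<\|\xi\|^2,$$
a contradiction. So the rank does not depend on $z$.

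By (3.1), the rank is therefore a measurable function of $y$ that is invariant under rotation by $\theta$. Since $\theta$ is irrational, it equals a constant $m\in\{0,1,\dots,\infty\}$ almost everywhere.

**Step 2: a discretised resolvent.** Regard $H$ as a right module over $M_n=W^*(U^n,V)$. It is free on the vectors $U^l$ with $l\in I_n=\mathbb Z\cap(-n/2,n/2]$. A closed submodule with orthogonal projection $e$ thus has dimension
$$\dim_n(eH)=\sum_{l\in I_n}\|eU^l\|^2.$$
In particular, $\dim_n(pH)=n\tau(p)$ for projections $p\in M$.

Put
$$Z=e^{-2\pi iD/n},\qquad \lambda=e^{-2\pi/n},\qquad T_n=\frac{2\pi i}{n}(1-q)(1-\lambda Z)^{-1}q .$$
The operators $Z$ and $T_n$ commute with the right action of $M_n$. The kernel of $T_n$ in $qH$ is
$$(1-\lambda Z)\{\zeta\in qH:Z\zeta\in qH\}=(1-\lambda Z)\,(q\wedge\alpha_{u/n}q)H.$$
Since $1-\lambda Z$ is invertible, rank–nullity gives
$$\dim_n\overline{\operatorname{ran}}\,T_n=n\,d_q(u/n). \tag{3.2}$$

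**Step 3: the lower bound.** The functions $\frac{2\pi i}{n}(1-e^{-2\pi i(l-i)/n})^{-1}$ of $l\in\mathbb Z$ are uniformly bounded and converge pointwise to $(l-i)^{-1}$. Hence $T_n\to T(i)$ strongly.

Let $e_n$ and $e$ be the range projections of $T_n$ and $T(i)$. We have
$$\|(1-e_n)T(i)\xi\|\le\|T(i)\xi-T_n\xi\|\to0,$$
so $e_ne\to e$ strongly. Therefore $\|e\xi\|^2=\lim\langle e\xi,e_n\xi\rangle$, which gives $\liminf\|e_n\xi\|\ge\|e\xi\|$ for every $\xi$. By (3.2) and Fatou's lemma,
$$\liminf_n n\,d_q(u/n)\ge\sum_{l\in\mathbb Z}\|eU^l\|^2=\int\operatorname{rank}T(i)_y\,dy=m.$$

**Step 4: the upper bound.** Suppose $m<\infty$. Choose $m$ measurable sections that form an orthonormal basis of $\operatorname{ran}T(i)_y$ for almost every $y$. Let $L_n$ be the closed right $M_n$-module they generate. Then $\dim_nL_n\le m$. By (3.1), $L_n$ contains $\operatorname{ran}T(i+jn)$ for every $j\in\mathbb Z$.

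Take $\xi\in H$ and $\xi'\perp L_n$, and put
$$\varphi(t)=e^{-2\pi t}\langle(1-q)e^{-2\pi itD}q\xi,\xi'\rangle .$$
The formula $(D-z)^{-1}=2\pi i\int_0^\infty e^{-2\pi it(D-z)}dt$ shows that
$$\int_0^\infty e^{2\pi ijnt}\varphi(t)\,dt=0\qquad(j\in\mathbb Z).$$
So the continuous function $\Phi(t)=\sum_{h\ge0}\varphi(t+h/n)$ on $[0,1/n]$ has all its Fourier coefficients equal to zero. Consequently
$$0=\Phi(0)=\langle(1-q)(1-\lambda Z)^{-1}q\xi,\xi'\rangle .$$
Thus $\operatorname{ran}T_n\subset L_n$, and (3.2) gives $n\,d_q(u/n)\le m$. ∎

## 4. Convexity and isoperimetry

Say that $q$ has *finite perimeter* if $d_q(x)=O(|x|)$ as $x\to0$. In that case subadditivity shows that $d_q$ is Lipschitz and that
$$N_q(x)=\lim_{s\downarrow0}\frac{d_q(sx)}s=\sup_{s>0}\frac{d_q(sx)}s$$
is a seminorm. By Proposition 5 it is integer-valued on $\mathbb Z^2$. Thurston's theorem gives a finite set $\Lambda_q\subset\mathbb Z^2$ with
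$$d_q(x)\le N_q(x)=\max_{k\in\Lambda_q}k\cdot x . \tag{4.1}$$

**Lemma 6.** *Let $q\in M$ be any projection, let $C$ be a convex body with $0$ in its interior, and put $\phi(s)=\tau(q_{sC})$. For almost every $s>0$, the projection $Q=q_{sC}$ has finite perimeter, and $N_Q(x-y)\le\phi'(s)$ for all $x,y\in C$.*

*Proof.* The function $\phi$ is increasing, so it is differentiable almost everywhere. By convexity, $Q_{hC}=q_{(s+h)C}$ for $h>0$. Hence, for all $x,y\in C$,
$$d_Q(h(x-y))=\tau(\alpha_{hx}Q\vee\alpha_{hy}Q)-\tau(Q)\le\phi(s+h)-\phi(s).$$
Both claims follow at every point of differentiability. ∎

**Proof of Theorem 2(a).** Translate $C$ so that $0$ is an interior point. We may assume $\tau(q_C)<1$.

Take $s\in(0,1)$ and $Q$ as in Lemma 6. Since $Q\ne0,1$, it is not $\alpha$-invariant. By (4.1), $\Lambda_Q$ contains some $k\ne0$. Therefore
$$\phi'(s)\ge\max_{x,y\in C}k\cdot(x-y)\ge w(C).$$
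As $\phi$ is increasing, $\tau(q_C)-\tau(q)\ge\int_0^1\phi'\ge w(C)$.

For equality, let $k$ attain $w(C)$, and let $q$ be the spectral projection of $U_k$ on an arc of the prescribed length. Then $q_C$ is the spectral projection of an arc that is longer by $w(C)$, or of the whole circle. ∎

**Proposition 7.** *If $q$ has finite perimeter and $K\subset\mathbb R^2$ is connected, then $q_K=q_{\operatorname{conv}K}$.*

*Proof.* Write $d=d_q$ and $N=N_q$.

**Step 1: linear growth along rational segments.** Fix a primitive $u\in\mathbb Z^2$ and put $f(s)=r(q_{[0,s]u}\mid q)$. By (2.2),
$$r\Big(\bigvee_{j=0}^{n}\alpha_{jsu/n}q\ \Big|\ q\Big)\le n\,d(su/n)\le sN(u).$$
Letting $n\to\infty$ through powers of $2$ gives $d(su)\le f(s)\le sN(u)$. So $f'_+(0)=N(u)$.

The increment
$$f(s+h)-f(s)=r(q_{[0,h]u}\mid q_{[-s,0]u})$$
decreases with $s$. Hence $f$ is Lipschitz and concave.

For $0<h\le s$, the same increment equals $d_Q(hu)$ with $Q=q_{[0,s]u}$. By Proposition 5, $f'_+(s)$ is therefore an integer. A bounded monotone integer-valued function is constant on some interval $(0,s_0)$. Thus
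$$f(s)=sN(u)\qquad\text{for small }s\ge0.$$

**Step 2: $d(su)=sN(u)$ for small $s$.** For a compact interval $I$, put $q^I=\bigwedge_{a\in I}\alpha_{au}q$. Step 1 applied to $1-q$ gives $\tau(q^I)=\tau(q)-|I|N(u)$ for all short $I$.

Let $0\le a\le s$ with $s$ small. By (2.1), the projection $q^{[0,a]}\vee q^{[a,s]}$ has trace $\tau(q)$. It lies under $\alpha_{au}q$, so
$$\alpha_{au}q=q^{[0,a]}\vee q^{[a,s]}\le q\vee\alpha_{su}q .$$
Hence $q_{[0,s]u}=q\vee\alpha_{su}q$, and $d(su)=f(s)=sN(u)$. By rescaling, the same conclusion holds for every $u\in\mathbb Z^2$.

**Step 3: $d=N$ near $0$.** By (4.1), the plane is a finite union of cones on which $N$ is linear, each spanned by two independent vectors $u_1,u_2\in\mathbb Z^2$. Fix such a cone. By Step 2, there is $s>0$ such that $z=s(u_1+u_2)$ satisfies $d(z)=N(z)$. For $x\in[0,s]u_1+[0,s]u_2$,
$$N(z)=d(z)\le d(x)+d(z-x)\le N(x)+N(z-x)=N(z).$$
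Since $d\le N$, this forces $d(x)=N(x)$. So there is $\varepsilon>0$ with $d=N$ on $B_\varepsilon$.

**Step 4: local convexity.** Let $|x-y|\le\varepsilon$ and $z\in[x,y]$. Write $q_x=\alpha_xq$, and similarly for $y$ and $z$. By Step 3, $d(x-y)=d(x-z)+d(z-y)$. Equivalently,
$$\tau(q_x\wedge q_z)+\tau(q_z\wedge q_y)=\tau(q)+\tau(q_x\wedge q_y).$$
By (2.1), the subprojection $(q_x\wedge q_z)\vee(q_z\wedge q_y)$ of $q_z$ has trace at least $\tau(q)$. It therefore equals $q_z$, and so $q_z\le q_x\vee q_y$.

Now let $\Omega=\{x:\alpha_xq\le q_K\}$. This set is closed, and it contains the segment between any two of its points at distance at most $\varepsilon$. Its connected component containing $K$ is thus closed, connected and locally convex. By the Tietze–Nakajima theorem, that component contains $\operatorname{conv}K$. ∎

## 5. Brownian paths sweep out their convex hulls

We now remove the finite-perimeter hypothesis when $K$ is a Brownian path. The model is Hunt's approximation of the hitting time of a set by those of its open neighbourhoods. The following notion replaces the pointwise statement "a path started here hits the set with probability at least $1-\eta$".

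Let $X$ be a random projection in $M$ and let $\eta>0$. A deterministic projection $e$ is *$\eta$-covered by $X$* if
$$\mathbb E\,r(e\mid f\vee X)\le\eta\,r(e\mid f)\qquad\text{for every projection }f\in M .$$
This property depends only on the law of $X$. It is preserved if $X$ is enlarged, or if one $\alpha_x$ is applied to both $e$ and $X$.

**Lemma 8.**

*(a) Any join of projections that are $\eta$-covered by $X$ is $\eta$-covered by $X$.*

*(b) Suppose $e$ is $\eta$-covered by $X$, and the laws of $X$ and $X'$ are within $\eta'$ in total variation. Then $e$ is $(\eta+\eta')$-covered by $X'$.*

*(c) Every projection $q$ has a subprojection $e$ that is $\eta$-covered by $X$ and satisfies $\tau(q-e)\le\eta^{-1}\mathbb E\,r(q\mid X)$.*

*Proof.* (a) If $e_1,e_2$ are $\eta$-covered, then (2.2) gives
$$\begin{aligned}\mathbb E\,r(e_1\vee e_2\mid f\vee X)&=\mathbb E\,r(e_1\mid f\vee X)+\mathbb E\,r(e_2\mid f\vee e_1\vee X)\\&\le\eta\,r(e_1\mid f)+\eta\,r(e_2\mid f\vee e_1)\\&=\eta\,r(e_1\vee e_2\mid f).\end{aligned}$$
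An arbitrary join in $M$ is the limit of an increasing sequence of finite joins, so monotone convergence finishes the proof.

(b) This follows from $0\le r(e\mid f\vee X)\le r(e\mid f)$.

(c) We use an extremal choice, as in Petridis's proof of the Plünnecke inequalities [P]. Consider the projections $e\le q$ that satisfy
$$\eta\,\tau(q-e)\le\mathbb E\,r(q\mid e\vee X). \tag{5.1}$$
This class contains $q$. It is closed under infima of chains, because $\tau$ is normal and the right side increases as $e$ decreases. By Zorn's lemma it has a minimal element $e$. The asserted trace bound follows from (5.1).

If $e'\le e$ and $e'\neq e$, then (5.1) fails for $e'$. Together with (2.2), this gives
$$\mathbb E\,r(e\mid e'\vee X)=\mathbb E\,r(q\mid e'\vee X)-\mathbb E\,r(q\mid e\vee X)\le\eta\,\tau(e-e').$$
The resulting inequality is trivial for $e'=e$. Given $f$, take $e'=e\wedge f$ to obtain
$$\mathbb E\,r(e\mid f\vee X)\le\mathbb E\,r(e\mid e'\vee X)\le\eta\,r(e\mid f).\qquad∎$$

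**Lemma 9.** *If $Q$ is $\eta$-covered by $q_{W[0,\delta]}$, then for every $t>0$,*
$$\mathbb E\,r(Q_{W[0,t]}\mid q_{W[0,t+\delta]})\le\eta .$$

*Proof.* Fix times $0\le t_1<\dots<t_n\le t$. Put
$$Q_j=\alpha_{W_{t_j}}Q,\qquad F_j=Q_1\vee\dots\vee Q_j,\qquad F_0=0.$$
Also put $X_j=q_{W[t_j,t_j+\delta]}$ and $Y=q_{W[0,t+\delta]}$. Since $X_j\le Y$, the chain rule gives
$$r(F_n\mid Y)=\sum_j r(Q_j\mid F_{j-1}\vee Y)\le\sum_j r(Q_j\mid F_{j-1}\vee X_j).$$

Conditionally on the path up to time $t_j$, the projection $\alpha_{-W_{t_j}}X_j$ has the law of $q_{W[0,\delta]}$. Apply the covering property conditionally, with $f=\alpha_{-W_{t_j}}F_{j-1}$. This yields
$$\mathbb E\,r(F_n\mid Y)\le\eta\sum_j\mathbb E\,r(Q_j\mid F_{j-1})=\eta\,\mathbb E\,\tau(F_n)\le\eta .$$
Now let the finite sets of times increase to a dense subset of $[0,t]$. ∎

**Proof of Theorem 2(b).** Fix $t,\delta,\eta>0$. Put $Y=q_{W[0,t+\delta]}$, and $X_\varepsilon=q_{W[\varepsilon,\delta]}$ for $0\le\varepsilon<\delta$.

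As $\varepsilon\downarrow0$ we have $X_\varepsilon\uparrow X_0\ge q$. So we can fix $\varepsilon>0$ with $\mathbb E\,r(q\mid X_\varepsilon)\le\eta^2$. Lemma 8(c) gives $e\le q$ that is $\eta$-covered by $X_\varepsilon$ and has $\tau(q-e)\le\eta$.

We can write $X_\varepsilon=\alpha_{W_\varepsilon}X'$ with $X'$ independent of $W_\varepsilon$. The variable $W_\varepsilon$ has a density. Hence there is $\rho_0>0$ such that, for $|x|\le\rho_0$, the laws of $\alpha_xX_\varepsilon$ and $X_\varepsilon$ are within $\eta$ in total variation. For these $x$, Lemma 8(b) shows that $\alpha_xe$ is $2\eta$-covered by $X_\varepsilon$, and hence by $X_0$.

By Lemma 6, choose $\rho\in(0,\rho_0)$ such that $Q=e_{B_\rho}$ has finite perimeter. By Lemma 8(a), $Q$ is $2\eta$-covered by $X_0$. By Proposition 7,
$$Q_{W[0,t]}=Q_{C_t}\ge e_{C_t}.$$
Lemma 9 therefore gives $\mathbb E\,r(e_{C_t}\mid Y)\le2\eta$. For each fixed $x\in\mathbb R^2$ it follows that
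$$\mathbb E\big[\mathbf 1_{\{x\in C_t\}}\,r(\alpha_xq\mid Y)\big]\le\tau(q-e)+\mathbb E\,r(e_{C_t}\mid Y)\le3\eta .$$
The left side does not depend on $\eta$, so it is zero.

Almost surely $C_t$ is a convex body, so its rational points are dense in it. Thus, almost surely, $q_{C_t}\le q_{W[0,t+\delta]}$ for all positive rational $t$ and $\delta$.

For any $T>0$, the union of the sets $C_t$ over rational $t<T$ is dense in $C_T$. Hence $q_{C_T}\le q_{W[0,T]}$. The reverse inequality is trivial. ∎

## 6. The bounds of Theorem 1

**Proof of (a).** Fix a rational $\varepsilon\in(0,t)$. Put $W'_s=W_{\varepsilon+s}-W_\varepsilon$, and let
$$C'=\operatorname{conv}W'[0,t-\varepsilon],\qquad Q=\bigwedge_{s\in\mathbb Q\cap[0,t-\varepsilon]}\alpha_{W'_s}P\in\mathcal B.$$
Then $P_t\le\alpha_{W_\varepsilon}Q$.

The normal homomorphism $A^{**}\to M$ preserves meets, the trace and the action. Apply Theorem 2 to the image $q$ of $1-P$, which has trace $1-v>0$. Almost surely,
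$$\tau(Q)=1-\tau(q_{C'})\le\big(v-w(C')\big)_+ .$$

If $\tau(Q)=0$, then (2.3) gives $\omega(\alpha_xQ)=0$ for almost every $x$. Since $W_\varepsilon$ has a density and is independent of $W'$, we conclude that
$$S(t)\le\mathbb P(\tau(Q)>0)\le\mathbb P\big(w(C_{t-\varepsilon})<v\big). \tag{6.1}$$
By Brownian scaling, $w(C_s)$ has the law of $\sqrt s\,w(C_1)$. Letting $\varepsilon\downarrow0$ proves (a).

**Proof of (b) and (c).** Let $R_t$ be the length of the range of standard linear Brownian motion on $[0,t]$. Feller's formula [F] is
$$\Psi(t):=\mathbb P(R_t\le1)=\sum_{j\ge1\text{ odd}}\Big(\frac8{\pi^2j^2}+8t\Big)e^{-\pi^2j^2t/2}.$$
It follows by differentiating at $a=1$ the heat content of the interval $(0,a)$, which is
$$\mathbb E(a-R_t)_+=\sum_{j\ge1\text{ odd}}\frac{8a}{\pi^2j^2}e^{-\pi^2j^2t/(2a^2)}.$$
Termwise integration gives
$$\int_0^\infty2t\,\Psi(t)\,dt=\frac{320}{\pi^6}\sum_{j\ge1\text{ odd}}j^{-6}=\frac13 .$$

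Let $\mathcal P$ be the set of primitive vectors of $\mathbb Z^2$ modulo sign. The process $k\cdot W$ is a linear Brownian motion of variance $|k|^2$ per unit time. So (a) and a union bound give
$$S(v^2t)\le\sum_{k\in\mathcal P}\Psi(|k|^2t). \tag{6.2}$$

The classical identity $\sum_{k\ne0}|k|^{-4}=4\zeta(2)G$ gives
$$\sum_{k\in\mathcal P}|k|^{-4}=\frac{2\zeta(2)G}{\zeta(4)}=\frac{30G}{\pi^2}.$$
Since $0\le S\le1$,
$$\gamma(P,\omega)^2=2\iint_{0<s<t}S(s)S(t)\,ds\,dt\le\int_0^\infty2tS(t)\,dt\le\frac{v^4}{3}\sum_{k\in\mathcal P}|k|^{-4}=\kappa^2v^4.$$
This is (b).

For $t\ge1$, the right side of (6.2) is at most
$$9t\,e^{-\pi^2t/2}\sum_{k\in\mathcal P}\ \sum_{j\ge1\text{ odd}}|k|^2e^{-\pi^2(j^2|k|^2-1)/2},$$
and the double sum converges. For $t\le1$, use $S\le1$. This proves (c). ∎

**Remark.** The quadratic bound holds for every nondegenerate covariance $\Sigma$ and every constant drift. Section 5 and (6.1) apply unchanged. The range is a seminorm on paths, so by Anderson's inequality a drift can only decrease the probability that it is at most $v$. The same computation gives
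$$\gamma(P,\omega)\le v^2\Big(\frac13\sum_{k\in\mathcal P}(k\cdot\Sigma k)^{-2}\Big)^{1/2}.$$

## 7. Sharpness, and proofs of Theorems 3 and 4

Identify the unit circle with $\mathbb R/\mathbb Z$. For $y\in\mathbb R$, represent $A$ on $\ell^2(\mathbb Z)$ by
$$\pi_y(U)\delta_l=e^{2\pi i(y+l\theta)}\delta_l,\qquad \pi_y(V)\delta_l=\delta_{l+1}.$$
Let $\omega_y$ be the vector state of $\delta_0$. It depends weak\* continuously on $y$. For irrational $\theta$, the eigenvalues of $\pi_y(U)$ are simple and $\pi_y(V)$ permutes the eigenlines transitively. Hence $\pi_y$ is irreducible and $\omega_y$ is pure.

Write $W^1$ for the first coordinate of $W$.

### Optimality in Theorem 1, and Theorem 3 for irrational $\theta$

Take $P=\mathbf 1_{[0,v]}(U)$ and $\omega=\omega_{v/2}$. Then $S(t)$ is the probability that $W^1$ stays in $[-v/2,v/2]$ up to time $t$. Hence
$$\gamma(P,\omega)=\frac{v^2}4,\qquad S(t)\sim\frac4\pi e^{-\pi^2t/(2v^2)}\quad(t\to\infty).$$
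This proves the optimality claims. With Theorem 1(b), it also proves the irrational case of Theorem 3.

### Theorem 3 for rational $\theta$

The unitaries $U^b$ and $V^b$ are central and generate $C(\mathbb R^2/b^{-1}\mathbb Z^2)$. On this algebra $\alpha$ acts by translations and $\tau$ is normalised Haar measure.

Let $P$ be the indicator of a disc of radius $\rho<1/(2b)$, and let $\omega$ be a state extending evaluation at its centre. Then $\tau(P)=\pi b^2\rho^2$ and $\gamma(P,\omega)=\rho^2/2$. This gives the lower bound.

The upper bound is the standard heat-kernel argument, and it is valid for every $\theta$. For $0<h\le1$, the density of $W_h$ modulo $\mathbb Z^2$ is at most $(1+(2\pi h)^{-1/2})^2\le2/h$.

Let $\tau(P)\le v<1/4$, and take a rational $h\in[4v,1]$. We have
$$P_{(n+1)h}\le P_{nh}\,\alpha_{W_{(n+1)h}}(P)\,P_{nh}.$$
Condition on the path up to time $nh$, and apply (2.3) to the positive functional $\omega(P_{nh}\,\cdot\,P_{nh})$. This gives
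$$S((n+1)h)\le\frac{2v}h\,S(nh)\le\tfrac12S(nh).$$
Hence $\gamma(P,\omega)\le2h$. Let $h\downarrow4v$. ∎

### Proof of Theorem 4

Part (a) follows from Theorem 1(b), since $c_1v_n^{2/n_0}(1+o(1))\le\kappa v_n^2$ forces $n_0\le1$.

For (b) we compute the exit time from a Powers–Rieffel projection [R] exactly. These are projections of the kind used in [DG].

Let $v\in(0,1)$ satisfy $v\equiv j\theta\pmod1$, and let $0<\varepsilon<\min(v,1-v)$. Let $f$ rise linearly from $0$ to $1$ on $[0,\varepsilon]$, equal $1$ on $[\varepsilon,v]$, fall linearly to $0$ on $[v,v+\varepsilon]$, and vanish elsewhere on the circle. Put
$$g=\mathbf 1_{[v,v+\varepsilon]}\sqrt{f-f^2},\qquad P=f(U)+g(U)V^j+V^{-j}g(U).$$
Then $P\in A$ is a projection of trace $v$.

Fix $y\in(\varepsilon,v)$. The operator $\pi_y(\alpha_xP)$ acts near $\delta_0$ as follows.

* If $y+x_1\in[\varepsilon,v]$, it fixes $\delta_0$.
* If $y+x_1\in(0,\varepsilon)$, it is reduced by $\operatorname{span}\{\delta_0,\delta_j\}$. There it is a rank-one projection whose diagonal entry at $\delta_0$ is $f(y+x_1)$.
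* If $y+x_1\in(v,v+\varepsilon)$, the same holds on $\operatorname{span}\{\delta_0,\delta_{-j}\}$.

If $y+W^1$ stays in $[\varepsilon,v]$ up to time $t$, then $\omega_y(P_t)=1$.

Otherwise, by continuity, $y+W^1$ takes two different values in one of the two open ramps, at rational times before $t$. Since $f$ is injective on that ramp, the two corresponding rank-one projections are different. Their meet is zero, so $\omega_y(P_t)=0$.

The exit time therefore has exactly the law of the exit time of $y+W^1$ from $[\varepsilon,v]$. In particular,
$$\omega_y(P)=1,\qquad\gamma(P,\omega_y)=(y-\varepsilon)(v-y).$$
As $\varepsilon$ and $y$ vary, this takes every value in $(0,v^2/4)$.

Given $v_n$ and $g_n$, choose $\varepsilon_n$ and $y_n$ accordingly. Then $y_n\to0$, so the pure states $\omega_{y_n}$ converge to the pure state $\omega_0$, and the family is admissible. ∎

Letting $\varepsilon\downarrow0$ in this example shows that the exponent and the decay rate in Theorem 1 are optimal even among projections of $A_\theta$ itself.
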